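\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cc}{{\bf c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\lex}{{\rm lex}}
\newcommand{\ini}{{\rm in}}
\newcommand{\Res}{{\rm Res}}

\begin{document}

\title[The quantum Grassmannian in two variables]
{A straightening law for the quantum Grassmannian in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a matrix of power series in two variables with indeterminate
coefficients. We give a monomial basis for the algebra generated by the
coefficients of its maximal minors. We prove that this algebra is defined
by quadrics, is Koszul and factorial, and is the full ring of invariants of
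$SL_p(k[[s,t]])$. The results hold in every characteristic, and they extend
to every minuscule flag variety. This carries the standard monomial theory
of Sottile and Sturmfels from germs of curves to germs of surfaces.
In characteristic zero the extension is sharp in two ways. With three
variables, the Koszul property fails for all Grassmannians other than
projective spaces. With two variables, quadrics do not suffice for any
non-minuscule fundamental weight of a simply laced group. We also compute
the characters of the corresponding global Weyl modules, and we answer a
question of Sottile and Sturmfels by showing that the obvious relations
define the quantum Grassmannian as a scheme.
\end{abstract}
\maketitle

\section{Statement of the main results}

Fix a field $k$ and a $p\times(m+p)$-matrix of power series
$$
 \sum_{a,b\geq0}\ x_{i,j}^{(a,b)}\,s^at^b
$$
whose coefficients are the variables of a polynomial ring $k[X]$.
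For $\alpha\in\binom{[m+p]}{p}$, write $\alpha^{(a,b)}\in k[X]$ for the
coefficient of $s^at^b$ in the maximal minor with columns $\alpha$.
We study the algebra $\A$ generated by these coefficients. Each generator
has degree one. The exponents of $s$ and $t$ give two more gradings, and the
pieces for the three gradings together are finite-dimensional.

The generators with $a=b=0$ give the Pl\"ucker ring of the Grassmannian.
Sottile and Sturmfels~\cite{SS} proved that those with $b=0$ form a sagbi
basis and obey a straightening law. Truncating in $a$ gives the coordinate
ring of the quantum Grassmannian $K^q_{p,m}$, which compactifies the space
of parametrized rational curves of degree $q$. Their law is governed by a
distributive lattice ${\mathcal C}_{p,m}$ of symbols $\alpha^{(a)}$, ordered
by componentwise comparison of the {\it heights}
$$
 a+\#\{i\mid\alpha_i>j\},\qquad j=0,1,\ldots,m+p-1.
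$$

With a second variable, it matters in how many places such a comparison
fails. Order the symbols $\alpha^{(a)}$ totally by the lexicographic order
on $(a,\alpha_1,\ldots,\alpha_p)$. For $\alpha^{(a)}\leq_\lex\beta^{(b)}$,
let $e(\alpha^{(a)},\beta^{(b)})$ be the number of maximal runs of
consecutive indices $j$ at which $\alpha^{(a)}$ is strictly higher than
$\beta^{(b)}$. Write a monomial as
$\alpha_{(1)}^{(a_1,b_1)}\cdots\alpha_{(d)}^{(a_d,b_d)}$ with
$\alpha_{(1)}^{(a_1)}\leq_\lex\cdots\leq_\lex\alpha_{(d)}^{(a_d)}$.
We call it {\it standard} if
$$
 b_j\ \geq\ \sum_{i<j}e\bigl(\alpha_{(i)}^{(a_i)},\alpha_{(j)}^{(a_j)}\bigr)
 \qquad\mbox{for }j=1,\ldots,d.
$$
For example, when $p=m=3$ the heights of $146^{(0)}$ and $235^{(0)}$ are
$$
 (3,2,2,\underline{2},1,\underline{1})\qquad\mbox{and}\qquad(3,3,2,1,1,0).
$$
There are two runs, so $146^{(0,b)}\,235^{(0,b')}$ is standard exactly when
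$b'\geq2$. The standard monomials with all $b_j=0$ are the multichains of
${\mathcal C}_{p,m}$, that is, the standard tableaux of~\cite{SS}.

\begin{thm}\label{thm:grass}
The standard monomials form a basis of $\A$. The relations among the
generators $\alpha^{(a,b)}$ are generated by quadrics, and $\A$ is Koszul
and factorial. If $k$ is infinite, then $\A=k[X]^{SL_p(k[[s,t]])}$.
\end{thm}

This is a special case of a theorem on flag varieties. Let $G$ be a split,
simply connected, simple group of type $A$, $D$ or $E$, with Lie algebra
$\g$. Let $V$ be the irreducible representation with fundamental highest
weight $\omega$, and let $Y\subset V$ be the orbit of a highest weight
vector $v$. It is the cone over a flag variety, with the vertex removed.
An {\it $\ell$-arc} is a point of $Y$ whose coordinates are power series in
$\ell$ variables. Since $Y$ is smooth and connected, the $\ell$-arcs form an
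integral scheme $Y^{[\ell]}$. Let $\A^{[\ell]}$ be the algebra of functions
on $Y^{[\ell]}$ generated by the coefficients of the coordinates of the arc.
For $V=\wedge^pk^{m+p}$ we have $\A^{[2]}=\A$, and from now on we write $\A$
for $\A^{[2]}$ in general.

The weight $\omega$ is {\it minuscule} if the weights of $V$ form one Weyl
group orbit. The corresponding varieties are the Grassmannians, the
even-dimensional quadrics, the spinor varieties, the Cayley plane and the
Freudenthal variety.

\begin{thm}\label{thm:main}
Let $\omega$ be minuscule and let $k$ be any field. Then the standard
monomials, defined in Section~2, form a basis of $\A$. This algebra is
defined by quadrics, it is Koszul and factorial, and it is the ring of all
regular functions on $Y^{[2]}$.
\end{thm}

Proposition~\ref{prop:quadrics} lists the quadrics in characteristic zero.
Neither the hypothesis on the weight nor the restriction to two variables
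can be dropped.

\begin{thm}\label{thm:sharp}
Let $k$ have characteristic zero.
\begin{enumerate}
\item If the fundamental weight $\omega$ is not minuscule, then $\A^{[2]}$
has a minimal relation of degree three.
\item If $V=\wedge^pk^{m+p}$ with $p,m\geq2$, and $\ell\geq3$, then
$\A^{[\ell]}$ is not Koszul.
\end{enumerate}
\end{thm}

The theory in one variable is by now well developed. Kato, Naito and
Sagaki~\cite{KNS} gave a standard monomial theory for semi-infinite flag
manifolds. Feigin and Makedonskyi~\cite{FM} found the relations in type $A$
by differentiating Pl\"ucker relations, and Linshaw and Song~\cite{LS}
proved the fundamental theorems of invariant theory for arcs of $SL_p$.
In several variables, Feigin and Loktev~\cite{FL} described the Weyl modules
that correspond to projective space, where $\A^{[\ell]}$ is a polynomial
ring. We know of no earlier basis or presentation of $\A^{[2]}$ for general
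Grassmannians. One measure of the difficulty of this case is that
Theorem~\ref{thm:grass} implies the reducedness of the scheme of commuting
pairs of matrices. That old problem was settled only recently, by other
methods~\cite{SY}; see Remark~\ref{rem:commuting}.

Our proof treats the two variables differently. In Section~2 we use a sagbi
basis in the variable $s$ to pass to the toric variety of a distributive
lattice. In Section~3 we take arcs in the variable $t$ on this toric
variety, and prove that the standard monomials are independent. Arcs on
toric degenerations of finite-dimensional flag varieties, and bases of the
above shape, appear in~\cite{FM,Mak}. The method of comparing two ideals of
symmetric polynomials comes from~\cite{DFMM}. In Section~4 we show that the
quadratic relations lift from the toric variety, and deduce
Theorems~\ref{thm:grass} and~\ref{thm:main}. Section~5 contains the
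applications and the proof of Theorem~\ref{thm:sharp}.

\section{The distributive lattice of a minuscule weight}

In Sections 2--4 the weight $\omega$ is minuscule. Let $v_\mu$ be the usual
weight basis of $V$, with coordinates $f_\mu$, and let all roots have
squared length $2$. We use the following standard facts. The weights of $V$
are exactly the shortest vectors in their coset of the root lattice, and
they pair with each root to $0$ or $\pm1$. The root vectors of the roots
$\rho$ with $(\omega,\rho)=-1$ span an abelian subalgebra ${\mathfrak u}$.
The map
\begin{equation}\label{eq:cell}
 (y_0,y)\ \longmapsto\ y_0\exp(y)\,v
\end{equation}
is defined over ${\mathbb Z}$, and it identifies
${\mathbb G}_m\times{\mathfrak u}$ with the {\it big cell}
$\{f_\omega\neq0\}$ of $Y$.

Let $\rho_1,\ldots,\rho_r$ be the simple roots and let $\rho_0=-\theta$,
where $\theta=\sum\theta_i\rho_i$ is the highest root. We number the nodes
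of the affine Dynkin diagram so that $1$ is adjacent to $\pi(1):=0$, and
each $i\geq2$ is adjacent to exactly one node $\pi(i)$ in
$\{1,\ldots,i-1\}$. For $h\in{\mathbb Z}^{r+1}$ put
$$
 \mu(h)\ :=\ \omega-\sum_{i=0}^rh_i\rho_i,\qquad
 Q(h)\ :=\ \tfrac12\bigl(|\mu(h)|^2-|\omega|^2\bigr)\ \geq\ 0,
$$
and define
$$
 L\ :=\ \{h\in{\mathbb Z}^{r+1}\mid Q(h)=0,\ h_0\geq0\},
$$
ordered componentwise. For each weight $\mu$ of $V$ and each $a\geq0$ there
is a unique $h\in L$ with $\mu(h)=\mu$ and $h_0=a$. We denote it by
$\mu^{(a)}$. We have $\mu^{(a)}=\mu^{(0)}+a\delta$ with
$\delta=(1,\theta_1,\ldots,\theta_r)$, and $\omega^{(0)}=0$ is the least
element. For the Grassmannian with its usual numbering, $h_j$ is the height
of Section~1 minus $\max(p-j,0)$, so $L={\mathcal C}_{p,m}$. These lattices
are familiar from the theory of full heaps~\cite{Green}. We prove the little
that we need.

Write $\vee$ and $\wedge$ for componentwise maximum and minimum,
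$\epsilon_i$ for the unit vectors, and $D(h,h'):=\{i\mid h_i>h'_i\}$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item Two vectors $h,h'$ lie in $L$ if and only if $h\vee h'$ and
$h\wedge h'$ lie in $L$ and no edge of the affine diagram joins $D(h,h')$
to $D(h',h)$.
\item If $h<h'$ in $L$, then $h+\epsilon_i\in L$ and $h+\epsilon_i\leq h'$
for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $Q$ gives
$$
 Q(h)+Q(h')\ =\ Q(h\vee h')+Q(h\wedge h')\
 -\!\!\sum_{\substack{i\in D(h,h')\\ j\in D(h',h)}}\!\!
 (\rho_i,\rho_j)(h_i-h'_i)(h'_j-h_j).
$$
As $Q\geq0$ and $(\rho_i,\rho_j)\leq0$ for $i\neq j$, this proves (1).

For (2), put $\mu=\mu(h)$, and note that $h+\epsilon_i\in L$ exactly when
$(\mu,\rho_i)=1$. The vector $\sigma=\sum(h'_i-h_i)\rho_i$ satisfies
$2(\mu,\sigma)=|\sigma|^2$. If $\sigma\neq0$, then $(\mu,\rho_i)>0$ for some
$i$ with $h'_i>h_i$. If $\sigma=0$, then $h'-h$ is a positive multiple of
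$\delta$. Some $(\mu,\rho_i)$ is then positive, because
$\sum\delta_i(\mu,\rho_i)=0$ and $\mu\neq0$.
\end{proof}

Thus $L$ is a graded distributive lattice. For $h\leq_\lex h'$, let
$e(h,h')$ be the number of connected components of $D(h,h')$ in the diagram.
This set avoids the node $0$, so each component has exactly one node $i$
with $\pi(i)\notin D(h,h')$. By Lemma~\ref{lem:lattice}(1),
\begin{equation}\label{eq:e}
 e(h,h')\ =\ \#\{i\geq1\mid h_i>h'_i\mbox{ and }h_{\pi(i)}=h'_{\pi(i)}\}.
\end{equation}
Let $S$ be the polynomial ring in variables $f_h^{(b)}$ for $h\in L$ and
$b\geq0$. We present $\A$ as $S/J$ by sending $f_h^{(b)}$ to the coefficient
of $s^{h_0}t^b$ in the coordinate $f_{\mu(h)}$. A monomial
$f_{h^1}^{(b_1)}\cdots f_{h^d}^{(b_d)}$ with
$h^1\leq_\lex\cdots\leq_\lex h^d$ is {\it standard} if
$b_j\geq\sum_{i<j}e(h^i,h^j)$ for all $j$.

Fix a saturated chain $0=u^0<u^1<u^2<\cdots$ which eventually exceeds every
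element of $L$, for instance one through all multiples of $\delta$. If
$u^n-u^{n-1}=\epsilon_{i_n}$, we call $i_n$ the {\it color} of $n$. For
$h\in L$, let $I(h)$ consist of $0$ together with the first $h_i$ positive
integers of color $i$, for each $i$. Put
$$
 z^h\ :=\ \prod_{n\in I(h)}z_n .
$$
The map $I$ turns $\vee,\wedge$ into $\cup,\cap$, and
$I(u^l)=\{0,\ldots,l\}$. By Birkhoff's theorem, it identifies the interval
$L_l:=[0,u^l]$ with the nonempty order ideals of a poset $P_l$ on
$\{0,\ldots,l\}$ with least element $0$. So the $z^h$ with $h\in L_l$
generate the Hibi ring of $L_l$. Products along distinct multichains are
distinct monomials, and the relations
$z^hz^{h'}=z^{h\vee h'}z^{h\wedge h'}$ generate the toric ideal~\cite{Hibi}.

The vectors $v_h:=s^{h_0}v_{\mu(h)}$ form a basis of $V[s]$. Let $N_i$ be
the root vector of $-\rho_i$, multiplied by $s$ when $i=0$. Then
$N_iv_h=\pm v_{h+\epsilon_i}$ if $h+\epsilon_i\in L$, and $N_iv_h=0$
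otherwise. Each $1+zN_i$ lies in a root subgroup of $G$, so
\begin{equation}\label{eq:param}
 z_0\,(1+z_lN_{i_l})\cdots(1+z_1N_{i_1})\,v\ =\ \sum_{h\in L_l}g_h(z)\,v_h
\end{equation}
is a family of $1$-arcs. Every monomial of $g_h$ is $z_0$ times a squarefree
monomial with $h_i$ variables of color $i$. The monomial $z^h$ occurs with
coefficient $\pm1$, since all the $h\wedge u^n$ lie in $L$. Hence $\pm z^h$
is the initial term of $g_h$ for the lexicographic order with
$z_0>z_1>\cdots$, and for any strictly decreasing weights on the variables.

To prove that the $g_h$ form a sagbi basis we first describe the quadrics.
Define the {\it depth} of a weight $\nu$ of $V^{\otimes d}$ to be
$(\omega,d\omega-\nu)$. In characteristic zero, let $V_j$ be the sum of the
irreducible summands of $V\otimes V$ whose highest weights have depth $j$.
Let ${\bf t},{\bf t}'$ be two sets of $\ell$ variables, and let
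${\mathfrak m}$ be the ideal generated by the differences $t_i-t'_i$.
All duals in this paper are graded duals. We identify a linear form on the
degree two part $\A^{[\ell]}_2$ with its value on
$f({\bf t})\otimes f({\bf t}')$, where $f$ is the universal arc. This value
lies in $(V\otimes V)[{\bf t},{\bf t}']$. It is {\it symmetric}, meaning
invariant under exchanging both the factors and the sets of variables.

\begin{prop}\label{prop:quadrics}
In characteristic zero, exchanging the factors acts on $V_j$ by $(-1)^j$,
and the dual of $\A^{[\ell]}_2$ consists of the symmetric elements of
$\bigoplus_jV_j\otimes{\mathfrak m}^j$.
\end{prop}

\begin{proof}
The dual ${\mathcal N}$ is spanned by the homogeneous parts of
$f({\bf t})\otimes f({\bf t}')$, for arcs $f=y_0\exp(y)v$ defined over $k$.
Up to a scalar series, this tensor equals
$$
 \exp(y({\bf t}))\cdot
 \bigl(v\otimes\exp(y({\bf t}')-y({\bf t}))\,v\bigr).
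$$
The term of depth $j$ inside the parentheses lies in ${\mathfrak m}^j$, and
all weights of $V_j$ have depth at least $j$. This proves one inclusion.

Conversely, ${\mathcal N}$ is stable under $\g[{\bf t}]$. Arcs can be
rescaled, so it is also stable under multiplication by each
$a({\bf t})+a({\bf t}')$, and hence by every symmetric polynomial. It is
therefore stable under the operators
$(t_i-t'_i)(x\otimes1-1\otimes x)$ for $x\in\g$. Apply $j$ of these to
$v\otimes v$, with $x_1,\ldots,x_j\in{\mathfrak u}$. We obtain an arbitrary
monomial of degree $j$ in the differences, times a tensor of parity $(-1)^j$
which is congruent to $(-2)^jv\otimes x_1\cdots x_jv$ modulo
${\mathfrak u}(V\otimes V)$. Since $v$ generates $V$ under ${\mathfrak u}$,
these tensors span the part of depth $j$ of
$(V\otimes V)/{\mathfrak u}(V\otimes V)$, which is
$V_j/{\mathfrak u}V_j$. So their components in $V_j$ generate $V_j$ as a
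$\g$-module. This gives the parity of $V_j$ and the other inclusion.
\end{proof}

Thus the quadrics in $J$ are spanned by the coefficients of the
$V_j$-components of $f\otimes\partial_s^a\partial_t^bf$ with $a+b<j$. For
the Grassmannian, these are the van der Waerden syzygies that alternate over
$p+j$ column indices, with one factor differentiated fewer than $j$ times.

The next statement is the analogue of~\cite[Theorem~1]{SS}. For
finite-dimensional minuscule varieties the degeneration is due to Gonciulea
and Lakshmibai~\cite{GL}.

\begin{prop}\label{prop:sagbi}
In characteristic zero, the $g_h$ with $h\in L_l$ form a sagbi basis. Their
products along multichains form a basis of the algebra $R_l$ which they
generate.
\end{prop}

\begin{proof}
Pairs $(\mu,\mu')$ of weights of $V$ form the crystal of
$V\otimes V$~\cite{Kas}. For $i\geq1$, the $i$th lowering operator subtracts
$\rho_i$ from $\mu'$ if $(\mu',\rho_i)=1$ and $(\mu,\rho_i)\geq0$. It
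subtracts $\rho_i$ from $\mu$ if $(\mu,\rho_i)=1$ and $(\mu',\rho_i)\leq0$.
Each pair is reached from a unique highest pair $(\nu,\omega)$. Let
$j=j(\mu,\mu')$ be the depth of $\nu$. Exactly $\dim V_j$ pairs have the
value $j$.

We claim that $\mu^{(0)}\leq{\mu'}^{(j)}$. For a highest pair this reads
$\nu^{(0)}\leq j\delta$. It holds because $\omega-\nu$ is a sum of $j$
positive roots, each at most $\theta$. Now suppose that $h\leq h'$ and that
a lowering operator replaces $h$ by $h+\epsilon_i\not\leq h'$. Then
$(h+\epsilon_i)\vee h'=h'+\epsilon_i$ lies in $L$, so $(\mu(h'),\rho_i)=1$,
contrary to the rule. Increasing $h'$ clearly preserves the inequality, and
the claim follows.

Hence $\mu^{(a)}\leq{\mu'}^{(b)}$ whenever $b\geq a+j(\mu,\mu')$. Counted by
$a+b$, these comparable pairs have generating function
$$
 \sum_j\frac{(\dim V_j)\,s^j}{(1-s)(1-s^2)}.
$$
By Proposition~\ref{prop:quadrics}, this is the Hilbert series of
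$\A^{[1]}_2$. Products of comparable generators are independent, since for
large $l$ their images under~(\ref{eq:param}) have distinct initial
monomials. So they form a basis of $\A^{[1]}_2$. For any $l$, each
$g_hg_{h'}$ is then a linear combination of products of comparable
generators of $R_l$. No initial monomials cancel in this combination.
Thus the Hibi relations lift, which is the criterion for a sagbi basis
\cite[Theorem~11.4]{Stu}.
\end{proof}

\section{Arcs on the toric variety}

In this section $k$ is arbitrary. We use the standard description of dual
spaces by symmetric polynomials. Let $\xi_1(t),\xi_2(t),\ldots$ be series
with indeterminate coefficients, and consider the polynomials having degree
$c_i$ in the coefficients of $\xi_i$ for each $i$. Take disjoint alphabets
$T_i$ of sizes $c_i$. Evaluation on $\prod_i\prod_{\tau\in T_i}\xi_i(\tau)$
identifies the dual of this space with the ring of polynomials that are
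symmetric in each $T_i$. Substituting monomials in other series for the
$\xi_i$ is dual to substituting unions of the $T_i$ for the other alphabets.

Put $f_h(t):=\sum_bf_h^{(b)}t^b$. The {\it content} of a monomial of $S$ is
the multiset $\cc=(c_h)$ of its lower indices. The dual of the part $S_\cc$
of content $\cc$ is a ring $\Lambda_\cc$ of symmetric polynomials in
alphabets $T_h$. Write $\Res(T,T')$ for the product of all $\tau-\tau'$ with
$\tau\in T$ and $\tau'\in T'$, and set
$$
 \Delta_\cc\ :=\ \prod_{h<_\lex h'}\Res(T_h,T_{h'})^{e(h,h')}.
$$
Let $J_0\subset S$ be generated by the coefficients of $t^b\eta^j$ in
$$
 f_h(t)\,f_{h'}(t+\eta),\qquad h<_\lex h',\quad b\geq0,\quad j<e(h,h'),
$$
and let $\B:=S/J_0$. We will show that $J_0$ is an initial ideal of $J$.
Over ${\mathbb Q}$, algebras of this form were proved to be Koszul
in~\cite{DFKR}. The argument below works over any field.

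\begin{lemma}\label{lem:B}
The dual of $\B_\cc$ is $\Delta_\cc\Lambda_\cc$. The standard monomials form
a basis of $\B$, and $\B$ is Koszul.
\end{lemma}

\begin{proof}
An element of $\Lambda_\cc$ annihilates $J_0$ exactly when it is divisible
by $(\tau-\tau')^{e(h,h')}$ for all $h<_\lex h'$, $\tau\in T_h$ and
$\tau'\in T_{h'}$. This proves the first assertion.

Order multidegrees lexicographically, beginning with the degree in the last
alphabet. The top part of $\Delta_\cc$ is
$\pm\prod_h\prod_{\tau\in T_h}\tau^{b_h}$, where
$b_h=\sum_{h'<_\lex h}e(h',h)c_{h'}$. This monomial divides the top part of
any nonzero multiple of $\Delta_\cc$. So such a multiple has a nonzero value
on some standard monomial, and the standard monomials span $\B_\cc$. Counted
by $t$-degree, they have the same generating function as
$\Delta_\cc\Lambda_\cc$, so they form a basis.

Let $\cc$ have $d$ elements. The dual of the bar complex of $\B$ in content
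$\cc$ is $K^1\to\cdots\to K^d$, where
$$
 K^j\ =\ \bigoplus_{\cc=\cc_1+\cdots+\cc_j}
 \Delta_{\cc_1}\Lambda_{\cc_1}\otimes\cdots\otimes
 \Delta_{\cc_j}\Lambda_{\cc_j}
$$
and all $\cc_i$ are nonempty. It is a complex of finite free
$\Lambda_\cc$-modules. We prove by induction on $d$ that it is exact except
at $K^d$.

Split $\cc=\cc'+\cc''$ into nonempty parts, and split the set of all letters
accordingly as $T'\sqcup T''$. The ring
$(\Lambda_{\cc'}\otimes\Lambda_{\cc''})[1/\Res(T',T'')]$ is flat over
$\Lambda_\cc$. After this base change, the Chinese remainder theorem
decomposes each summand of $K^j$ according to how its alphabets meet $T'$
and $T''$. The factors of the $\Delta_{\cc_i}$ that mix $T'$ and $T''$
become units. The resulting complex is a localization of the dual bar
complex of $\B\otimes\B$ in content $(\cc',\cc'')$. By induction and the
K\"unneth formula, it is exact except at the last term.

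These base changes cover the complement of the locus where all $d$ letters
are equal. That locus has codimension $d-1$, which is the length of the
complex. The acyclicity lemma~\cite{PS} completes the induction.
\end{proof}

We now order the contents. Put $z^\cc:=\prod(z^h)^{c_h}$, and
$\cc(A):=\sum_{h\in A}c_h$ for $A\subset L$. The {\it cylinder}
$[x_0,\ldots,x_i]$ is the set of $h\in L$ which begin with these entries.
List the cylinders by length, and lexicographically within each length.
Declare $\cc\succ\cc'$ if $z^\cc$ is lexicographically larger than
$z^{\cc'}$, or if $z^\cc=z^{\cc'}$ and $\cc(C)<\cc'(C)$ for the first
cylinder $C$ on which they differ. This total order is compatible with
addition. The {\it initial form} of $\Phi\in S$ is its component $\Phi_\cc$
of largest content. The initial forms of the elements of $J$ span an ideal
$\ini_\prec(J)$.

\begin{prop}\label{prop:lower}
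We have $\ini_\prec(J)\subset J_0$.
\end{prop}

The proof rests on an interpolation formula that goes back to Sylvester.
It plays the role of the linking operation in~\cite{DFKR}. Fix $\cc$, and
let $\F$ be a finite family of subsets of $L$, in which repetitions and
empty sets are allowed. Let $\Lambda_\F$ be the ring of polynomials
symmetric in alphabets $T_A$ of sizes $\cc(A)$, one for each $A\in\F$.
Suppose that $\cc'$ {\it agrees} with $\cc$ on $\F$, so that
$\cc'(A)=\cc(A)$ for all $A\in\F$. Substituting
$T_A=\bigsqcup_{h\in A}T_h$ then gives a map $F\mapsto F|_{\cc'}$ from
$\Lambda_\F$ to $\Lambda_{\cc'}$. To {\it split} two members $A,B$ of $\F$
is to replace them by $A\cap B$, $A\setminus B$ and $B\setminus A$.

\begin{lemma}\label{lem:split}
Let $\F'$ arise from $\F$ by splitting $A$ and $B$. For each
$F'\in\Lambda_{\F'}$ there is $F\in\Lambda_\F$ such that, for every $\cc'$
which agrees with $\cc$ on $\F$,
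$$
 F|_{\cc'}\ =\ \left\{\begin{array}{ll}
 0&\mbox{if }\cc'(A\cap B)>\cc(A\cap B),\\[2pt]
 \bigl(\Res(T_{A\setminus B},T_{B\setminus A})\,F'\bigr)|_{\cc'}
  &\mbox{if }\cc'(A\cap B)=\cc(A\cap B).
 \end{array}\right.
$$
\end{lemma}

\begin{proof}
Symmetric polynomials in $T_{B\setminus A}$ are polynomials in those of
$T_{A\cap B}$ and of $T_{A\cap B}\sqcup T_{B\setminus A}$. Suppressing the
other alphabets, we may therefore write
$F'=H(T_{A\cap B},\,T_{A\setminus B},\,T_{A\cap B}\sqcup T_{B\setminus A})$
with $H$ symmetric in each argument. Put
$$
 F\ :=\ \sum_{\substack{T_A=T\sqcup U\\ |T|=\cc(A\cap B)}}
 H(T,U,T_B)\,\frac{\Res(U,T_B)}{\Res(U,T)}.
$$
This symmetrization is a polynomial. After the substitution for $\cc'$, a
term vanishes unless $T$ contains all $\cc'(A\cap B)$ letters common to
$T_A$ and $T_B$. In the first case no term survives. In the second case
exactly one does, and it has the stated value.
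\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\Phi\in J$ have initial form $\Phi_\cc$. Choose $l$ so that all its
lower indices lie in $L_l$. Replacing each $z_n$ in~(\ref{eq:param}) by a
series $z_n(t)$ with indeterminate coefficients gives a $2$-arc, on which
$\Phi$ vanishes. The part of this identity with multidegree $z^\cc$ is
\begin{equation}\label{eq:toric}
 \sum_{\cc'\preceq\cc,\ z^{\cc'}=z^\cc}
 \pm\,\Phi_{\cc'}\bigl(z^h(t)\bigr)\ =\ 0.
\end{equation}

Let $\F$ consist of the subsets $\{h_0=x\}$ and $\{h_{\pi(i)}=x,\ h_i=y\}$
of $L_l$, for $1\leq i\leq r$ and $0\leq x,y\leq l$. Take a variable $w_A$
for each $A\in\F$, and put $w^h:=\prod_{A\ni h}w_A$. Suppose that $h$, $h'$,
$h+\epsilon_i$ and $h'+\epsilon_i$ lie in $L$ and that $h_i=h'_i$. Apply
Lemma~\ref{lem:lattice}(1) to the pairs $(h+\epsilon_i,h')$ and
$(h'+\epsilon_i,h)$. It shows that $h_j=h'_j$ for every neighbor $j$ of $i$.
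So the ratio $w^{h+\epsilon_i}/w^h$ depends only on the element of
$I(h+\epsilon_i)\setminus I(h)$. Hence a substitution of Laurent monomials
for the $z_n$ sends every $z^h$ to $w^h$. It follows that~(\ref{eq:toric})
holds with $w^h(t)$ in place of $z^h(t)$, and that each $\cc'$ in the sum
agrees with $\cc$ on $\F$. Dually,
\begin{equation}\label{eq:pair}
 \sum_{\cc'}\pm\,\langle F|_{\cc'},\Phi_{\cc'}\rangle\ =\ 0
 \qquad\mbox{for all }F\in\Lambda_\F.
\end{equation}

Run through the cylinders $[x_0,\ldots,x_i]$ with $i\geq1$ and entries in
$\{0,\ldots,l\}$, in their given order. At each step, split the following
subsets of $L_l$:
\begin{align*}
 A&=\{h\mid(h_0,\ldots,h_{i-1})=(x_0,\ldots,x_{i-1}),\ h_i\geq x_i\},\\
 B&=\{h\mid(h_0,\ldots,h_{i-1})\geq_\lex(x_0,\ldots,x_{i-1}),\
      h_{\pi(i)}=x_{\pi(i)},\ h_i=x_i\}.
\end{align*}
Both belong to the current family. Indeed, $A$ is what remains of
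$[x_0,\ldots,x_{i-1}]$, and $B$ is what remains of
$\{h_{\pi(i)}=x_{\pi(i)},\ h_i=x_i\}$. Their intersection is the cylinder
$[x_0,\ldots,x_i]$ in $L_l$.

Given $i$ and $h,h'\in L_l$, there is a step with $h\in A\setminus B$ and
$h'\in B\setminus A$ exactly when $h<_\lex h'$, $h_{\pi(i)}=h'_{\pi(i)}$ and
$h_i>h'_i$. That step is unique: it belongs to
$[h_0,\ldots,h_{i-1},h'_i]$. By~(\ref{eq:e}), the product of the resultants
from all steps restricts to $\Delta_\cc$.

The final family contains all singletons. So we may start from any
$H\in\Lambda_\cc$ and apply Lemma~\ref{lem:split} to the steps in reverse
order. This yields $F\in\Lambda_\F$ with $F|_\cc=\Delta_\cc H$. Any other
$\cc'$ in~(\ref{eq:pair}) exceeds $\cc$ on the first cylinder where they
differ, and therefore $F|_{\cc'}=0$. Thus $\Delta_\cc\Lambda_\cc$
annihilates $\Phi_\cc$, and $\Phi_\cc\in J_0$ by Lemma~\ref{lem:B}.
\end{proof}

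\section{Lifting the quadratic relations}

It remains to show that every generator of $J_0$ is the initial form of a
relation. We do this by bounding the dimension of $\A_2$.

\begin{prop}\label{prop:upper}
In each bidegree in $s$ and $t$, we have $\dim\A_2\leq\dim\B_2$.
\end{prop}

By~(\ref{eq:cell}), each graded piece of $\A$ is spanned by the images of
fixed polynomials with integer coefficients. Its dimension over any field is
at most its dimension over ${\mathbb Q}$. The dimensions for $\B$ do not
depend on the field. So we assume characteristic zero until the proposition
is proved.

Give $z_n$ and all coefficients $z_n^{(b)}$ of $z_n(t)$ the {\it weight}
$3^{l-n}$. The weight of a polynomial is the largest weight of its terms,
and $\ini(\cdot)$ denotes the sum of the terms of that weight. Both notions
extend to rational functions. The idea of the next lemma is that the toric
variety is smooth at the general point of each boundary divisor. Near such
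a point, forming arcs commutes with degeneration.

\begin{lemma}\label{lem:cover}
Let $F\neq0$ be a polynomial in the coefficients of the series $g_h(z(t))$,
$h\in L_l$, and let $n'$ cover $n$ in $P_l$. Then $\ini(F)$ is a polynomial
in the coefficients of $z_n(t)z_{n'}(t)$ and of the $z_i(t)$ with
$i\neq n'$.
\end{lemma}

\begin{proof}
Choose a linear extension of $P_l$ in which $n'$ immediately follows $n$.
Its nonempty initial segments are order ideals $I(h^0),\ldots,I(h^l)$.
Exactly one of them, say $I(h^c)$, contains $n$ but not $n'$. Put
$\zeta_j:=z^{h^j}$, and choose the sign in $\gamma_j:=\pm g_{h^j}$ so that
$\ini(\gamma_j)=\zeta_j$. The $\zeta_j$ form a basis of the group of Laurent
monomials in $z$. In this basis, the exponent of $\zeta_c$ in a monomial is
the exponent of $z_n$ minus that of $z_{n'}$. So every $z^h$ lies in
$$
 Z\ :=\ k[\zeta_c,\ \zeta_j^{\pm1}\ (j\neq c)].
$$

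By Proposition~\ref{prop:sagbi}, every nonzero element of
$R_l[\gamma_j^{-1}\ (j\neq c)]$ has its initial part in $Z$. Subtracting the
same Laurent polynomial in the $\gamma_j$ lowers its weight. Repeating this,
we obtain for any integer $M$ an expression
$$
 g_h\ =\ \psi_h(\gamma)+\eta_h,\qquad\psi_h\in Z,\quad
 {\rm weight}(\eta_h)<-M.
$$
Now substitute $z(t)$ for $z$. Each coefficient of $\eta_h(z(t))$ again has
weight less than $-M$. For large $M$, therefore, $F$ has the same initial
part as a polynomial $\Psi$ in the coefficients $\gamma_j^{(b)}$ and the
inverses of the $\gamma_j^{(0)}$ with $j\neq c$. The initial parts
$\zeta_j^{(b)}$ of the $\gamma_j^{(b)}$ are algebraically independent, so no
cancellation occurs among the terms of top weight in $\Psi$. Thus $\ini(F)$
is a polynomial in the $\zeta_j^{(b)}$ and the inverses of the
$\zeta_j^{(0)}$ with $j\neq c$.

Change coordinates by $z'_{n'}:=z_nz_{n'}$ and $z'_i:=z_i$ for $i\neq n'$.
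Each $\zeta_j$ is a monomial in $z'$, and only $\zeta_c$ involves $z'_n$.
As a rational function of the coefficients of $z'(t)$, the element $\ini(F)$
thus has a denominator prime to $z_n^{(0)}$. But it is a polynomial in the
coefficients of $z(t)$, so it also has a denominator which is a power of
$z_n^{(0)}$. Hence it needs no denominator.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix an $s$-degree $a$. We first show that, for large $l$, the substitution
$f_h(t)\mapsto g_h(z(t))$ is injective on the part of $\A$ of $s$-degree
$a$. Let $U$ be the group of elements of $G(k[s]/s^{a+1})$ whose constant
terms lie in the lower unipotent subgroup. Its Lie algebra is generated by
$N_0,\ldots,N_r$. Every color occurs infinitely often, so the products
in~(\ref{eq:param}) are dense in $U$ for large $l$. By~(\ref{eq:cell}), the
group ${\mathbb G}_m\times U$ acts transitively on the $a$-jets of the big
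cell. So~(\ref{eq:param}) maps dominantly to the $a$-jets of $Y$. This map
is smooth on a dense open set, and is therefore dominant on arcs in $t$.
This proves injectivity.

It now suffices to count initial parts of images of quadrics. Our weights
distinguish all multidegrees ${\bf d}\in\{0,1,2\}^{P_l}$, so each such
initial part has a single multidegree ${\bf d}$, with $d_0=2$. Let
$E_{\bf d}$ be the span of those of multidegree ${\bf d}$. We prove that, in
each $t$-degree,
\begin{equation}\label{eq:bound}
 \dim E_{\bf d}\ \leq\ \sum_{z^\cc=\prod z_n^{d_n}}\dim\B_\cc .
\end{equation}
On both sides the $s$-degree is the sum of the $d_n$ of color $0$, so the
proposition follows by summing over ${\bf d}$.

Suppose that $E_{\bf d}\neq0$. By Lemma~\ref{lem:cover}, $d_{n'}\leq d_n$
whenever $n'$ covers $n$. So $\{n\mid d_n=2\}$ and $\{n\mid d_n\geq1\}$ are
order ideals $I(h^-)\subset I(h^+)$. The dual of $E_{\bf d}$ is a quotient
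of the ring of symmetric polynomials in alphabets $T_n$ of sizes $d_n$.
For each cover, Lemma~\ref{lem:cover} shows that $E_{\bf d}$ is annihilated
by the ideal of polynomials which vanish when $T_{n'}$ is made a subalphabet
of $T_n$. Consider the quotient by the sum of these ideals. In it, the
symmetric polynomials of each alphabet of size two equal those of $T_0$.
The letter in each alphabet of size one is a root of
$\prod_{\tau\in T_0}(x-\tau)$, and these letters agree along covers. Let
$\kappa$ be the number of components of the Hasse diagram of
$I(h^+)\setminus I(h^-)$. The Hilbert series of $E_{\bf d}$ is then bounded,
coefficient by coefficient, by
\begin{equation}\label{eq:cube}
 \frac{(1+t)^\kappa}{(1-t)(1-t^2)}.
\end{equation}

The contents in~(\ref{eq:bound}) are the pairs $\{h,h'\}$ with meet $h^-$
and join $h^+$. If $\kappa=0$, there is one, and it contributes
exactly~(\ref{eq:cube}). Let $\kappa>0$. Counting order ideals shows that
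there are $2^\kappa$ ordered pairs $(h,h')$. By Lemma~\ref{lem:lattice}(1),
they also correspond to the choices of a union $D(h,h')$ of components of
$D(h^+,h^-)$. So the latter set has $\kappa$ components. We have
$h<_\lex h'$ exactly when the component containing the smallest node is not
chosen, and $e(h,h')$ is then the number of components chosen. By
Lemma~\ref{lem:B}, the right side of~(\ref{eq:bound}) has Hilbert series
$$
 \sum_{h<_\lex h'}\frac{t^{e(h,h')}}{(1-t)^2}\ =\
 \frac{(1+t)^{\kappa-1}}{(1-t)^2},
$$
which equals~(\ref{eq:cube}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} show that $\ini_\prec(J)$
is contained in $J_0$ and agrees with it in degree two. As $J_0$ is
generated by quadrics,
$$
 \ini_\prec(J)\ =\ J_0 .
$$
Only finitely many contents occur in each degree and $s$-degree. So the
quadrics of $J$ generate $J$, and they rewrite every monomial in terms of
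standard ones in finitely many steps. By Lemma~\ref{lem:B}, the standard
monomials form a basis of $\A$. The order $\prec$ filters the bar complex of
$\A$, and the associated graded complex is the bar complex of $\B$.
Hence $\A$ is Koszul.

The element $u^1$ is the only atom of $L$. Thus $0$ and $u^1$ lie below all
other elements, and they contribute nothing to the inequalities that define
standard monomials. It follows that $\A$ is a free module over $k[x,x']$,
where $x=f_0^{(0)}$ and $x'=f_{u^1}^{(0)}$. Consequently
$$
 \A\ =\ \A[1/x]\cap\A[1/x'].
$$
These two localizations are the coordinate rings of the schemes of $2$-arcs
in the big cell and in one of its Weyl group translates. Every regular
function on $Y^{[2]}$ lies in both, and hence in $\A$.

Each localization is a polynomial ring with one variable inverted, and
$x/x'$ is one of the other variables of $\A[1/x']$. Since $x'$ is a
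nonzerodivisor modulo $x$, the element $x$ is prime in $\A$. The ring $\A$
is a graded domain and $\A[1/x]$ is factorial, so $\A$ is factorial by
Nagata's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Only the last assertion remains. Maximal minors are invariant. Conversely,
the matrices of rank $p$ form a Zariski locally trivial $SL_p$-bundle over
$Y$. So an invariant polynomial descends to a regular function on $Y^{[2]}$,
and it lies in $\A$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Applications, sharpness and open problems}

We begin with representations, in characteristic zero. The {\it global Weyl
module} $W(d\omega)$ is the universal $\g[s,t]$-module which is locally
finite over $\g$ and is generated by a vector $w$ of weight $d\omega$ killed
by ${\mathfrak n}^+[s,t]$; see~\cite{FL}. Write
$(t)_c:=(1-t)\cdots(1-t^c)$.

\begin{cor}\label{cor:weyl}
Let $\omega$ be minuscule. The map $W(d\omega)\to V[s,t]^{\otimes d}$ which
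sends $w$ to $v^{\otimes d}$ is injective, and the bigraded character of
$W(d\omega)$ is
$$
 \sum_{\sum c_h=d}\ t^{\,\sum_{h<_\lex h'}e(h,h')c_hc_{h'}}\
 \prod_{h\in L}\frac{\bigl(s^{h_0}x^{\mu(h)}\bigr)^{c_h}}{(t)_{c_h}}.
$$
In particular, this series is symmetric in $s$ and $t$.
\end{cor}

\begin{proof}
An element $\xi$ of the dual of $W(d\omega)$ is determined by the regular
function $g\mapsto\xi(gw)$ on $G(k[[s,t]])$. If $i\geq1$ and
$(\omega,\rho_i)=0$, then $d\omega-\rho_i$ is not a weight of $W(d\omega)$,
so $N_i\otimes k[s,t]$ kills $w$. The stabilizer of $v$ in $G$ is connected,
and its Lie algebra is generated by ${\mathfrak n}^+$ and these $N_i$.
Its arcs therefore fix $w$, and our function descends to a function of
degree $d$ on $Y^{[2]}$. By Theorem~\ref{thm:main} it lies in $\A_d$. This
means that $\xi$ comes from a linear form on $V[s,t]^{\otimes d}$. So the
map is injective and $W(d\omega)$ is dual to $\A_d$. The formula counts
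standard monomials.
\end{proof}

\begin{rem}\label{rem:commuting}
Sempliner and Yang~\cite{SY} proved that the commuting scheme is normal and
Cohen--Macaulay. We indicate how its reducedness, for matrices in
characteristic zero, is contained in Corollary~\ref{cor:weyl}.

Let $C$ be the coordinate ring of the scheme of commuting endomorphisms
$(X_1,X_2)$ of $E=k^d$. Put $n=p+pd$ and
$M=\bigl(C\otimes\wedge^{pd}(k^n\otimes E)\bigr)^{SL(E)}$. Let
$x\otimes a(s,t)\in{\mathfrak{sl}}_n[s,t]$ act on $M$ through
$x\otimes a(X_1,X_2)$. As an ${\mathfrak{sl}}_n$-module, $M$ is generated by
the weight space $(C\otimes E^{\otimes pd})^{SL(E)}$ that uses each of the
last $pd$ basis vectors once. By Procesi's theorem~\cite{Pro}, this space is
spanned over the ring of traces by products of $p$ determinant tensors, with
a monomial in $X_1,X_2$ applied in each factor. All these elements arise
from the top exterior power of $k^p\otimes E$, by applying diagonal matrices
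and matrix units with polynomial coefficients. So $M$ is a quotient of
$W(d\omega_p)$, and restriction to diagonal pairs induces the map of
Corollary~\ref{cor:weyl}. That restriction is therefore injective on $M$.
Every irreducible representation of $PGL(E)$ occurs in some
$E^{\otimes pd}$. Hence no nonzero element of $C$ vanishes on all
simultaneously diagonalizable pairs, and $C$ is a domain.
\end{rem}

We next return to curves, over any field. Substitute
$f(s)=\sum_{h_0\leq q}f_hv_h$ into the equations of the cone $\overline Y$,
and take the coefficients of the powers of $s$. These are the {\it obvious
relations} of~\cite[Section~5]{SS}. They do not generate the ideal of
$K^q_{3,3}$ for $q>0$, and Sottile and Sturmfels asked whether they always
define $K^q_{p,m}$ as a scheme.

\begin{thm}\label{thm:obvious}
For every minuscule weight and every $q$, the obvious relations define an
integral projective scheme. In particular, they define $K^q_{p,m}$
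scheme-theoretically.
\end{thm}

\begin{proof}
The set $\{h\in L\mid h_0\leq q\}$ is an interval, and we may choose our
chain so that it is $L_l$. The part of Theorem~\ref{thm:main} of $t$-degree
zero says that multichains form a basis of $\A^{[1]}$. So
$\A^{[1]}/\langle f_h\mid h_0>q\rangle$ is spanned by the multichains of
$L_l$. These remain independent in $k[z]$, so this quotient is a domain. Its
prime ideal ${\mathfrak p}\subset k[f_h\mid h\in L_l]$ contains the obvious
relations.

Let $B$ be the quotient of this polynomial ring by the obvious relations,
with one variable $f_h$ inverted. We must show that ${\mathfrak p}B=0$.
Put $\mu=\mu(h)$ and let $\sigma$ be a new variable. The polynomial
$f_\mu(\sigma)\in B[\sigma]$ has a unit coefficient, so it is a
nonzerodivisor by McCoy's lemma. Thus $B[\sigma]$ embeds in
$B'=B[\sigma][1/f_\mu(\sigma)]$. The vector $f(\sigma+s)$ satisfies the
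equations of $\overline Y$, and one of its coordinates is a unit of
$B'[[s]]$. It is therefore a $B'$-point of $Y^{[1]}$. Its coefficients
satisfy all relations of $\A^{[1]}$ in $B'$, and hence in $B[\sigma]$.
Setting $\sigma=0$ gives ${\mathfrak p}B=0$.

Finally, the maps of degree $q$ form a nonempty open subset of this integral
scheme, so it is their closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A connected subdiagram containing the node of $\omega$ gives a smaller group
with a representation $V'\subset V$. Grade the weights $\nu$ of $V$ by the
total coefficient in $\omega-\nu$ of the simple roots outside the
subdiagram. This grading is nonnegative, and $V'$ is its part of degree
zero. The projection $V\to V'$ retracts the big cell onto the big cell for
$V'$. So the algebra for $V'$ is the degree zero part of $\A^{[\ell]}$, and
is an algebra retract. Its ${\rm Tor}(k,k)$ is then a direct summand of that
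of $\A^{[\ell]}$. It thus suffices to treat a suitable subdiagram.

(1) A non-minuscule node is the adjoint node of a subdiagram of type $D$ or
$E$. For a node that is not a leaf, use a subdiagram $D_n$ in which it is
the second node. In Bourbaki's numbering the remaining cases are the leaves
$2$, $1$ and $8$, for which we use $E_6$, $E_7$ and $E_8$. So let $V=\g$ and
$v=e_\theta$. The tangent space $[\g,e_\theta]$ lies in the parabolic
subalgebra that stabilizes $ke_\theta$, and this subalgebra is orthogonal to
$e_\theta$ for the Killing form. Hence the constant term of
$$
 \bigl(f,\,[\partial_sf,\partial_tf]\bigr)
$$
is a $G$-invariant cubic relation. If it were a consequence of quadrics,
then the quadratic relations of bidegree at most $(1,1)$ would contain a
copy of $\g$. Outside type $A$, the bracket spans
${\rm Hom}_G(\g\otimes\g,\g)$. That copy would thus be the constant term of
$[f,\partial_sf]$, of $[f,\partial_tf]$, or of
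$a[f,\partial_s\partial_tf]+b[\partial_sf,\partial_tf]$. Let
$\phi(x)=\exp(xe_{-\theta})e_\theta$, so that $[\phi(0),\phi'(0)]\neq0$.
The arcs $\phi(s)$ and $\phi(t)$ exclude the first two possibilities. The
arc $\phi(st)$ gives $a=0$, and then $(1+t)\phi(s)$ gives $b=0$.

(2) We may take $p=m=2$. By Proposition~\ref{prop:quadrics}, the quadratic
relations are spanned by the coefficients $\Pi_\nu$,
$\nu\in{\mathbb N}^\ell$, of the Pl\"ucker quadric $\Pi(f({\bf t}))$.
Suppose that $\A^{[\ell]}$ is Koszul. Its quadratic dual is the enveloping
algebra of a Lie superalgebra ${\mathfrak L}$, generated by the odd space
$V[{\bf t}]$, with ${\mathfrak L}_2=k[{\bf t}]$ and
$[x\otimes a,y\otimes b]=(x,y)\,ab$; see~\cite{PP}. Here $(\ ,\ )$ is the
bilinear form of $\Pi$. Apply the Jacobi identity to $x\otimes a$,
$x\otimes b$ and $y\otimes c$, with $(x,x)\neq0=(x,y)$. It shows that
${\mathfrak L}_3=0$. The Chevalley--Eilenberg complex of ${\mathfrak L}$ is
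therefore the Koszul complex of the $\Pi_\nu$. By Koszul duality this
complex is acyclic, so the $\Pi_\nu$ form a regular sequence. But those with
$|\nu|<2n$ lie in the ideal generated by the variables of order less than
$n$. Hence
$$
 \binom{2n-1+\ell}{\ell}\ \leq\ 6\binom{n-1+\ell}{\ell}
 \qquad\mbox{for all }n.
$$
Letting $n$ grow gives $2^\ell\leq6$, so $\ell\leq2$.
\end{proof}

Several questions remain. Our theorems concern power series, and we have not
described the ideal obtained by bounding the degree in both variables. That
would give equations for spaces of maps from
${\mathbb P}^1\times{\mathbb P}^1$ to a Grassmannian. We do not know whether
the coefficients of the minors of a fixed size of a matrix of series in two
variables generate a prime ideal. The inequality in the last proof gives no
obstruction in three variables for a quadric of rank at least eight, so the
spinor and exceptional varieties may behave better than Grassmannians there.
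Finally, it would be interesting to explain the symmetry in
Corollary~\ref{cor:weyl} by a bijection on standard monomials.

\end{document}
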